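\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{qst}[theorem]{Question}
\newtheorem{disc}[theorem]{Discussion}
\newtheorem{thmlit}{Theorem}
\renewcommand{\thethmlit}{\Alph{thmlit}}

\newcommand{\mch}{\mathcal{H}}
\newcommand{\mcg}{\mathcal{G}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ldim}{\operatorname{Ldim}}
\newcommand{\CMI}{\operatorname{CMI}}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Information complexity via mind changes]{The information complexity of VC learning revisited via mind changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper is about how much a learner must reveal about its sample. Steinke and Zakynthinou showed that a class of VC dimension $d$ can be learned from $n$ examples with conditional mutual information (CMI) $O(d\log n)$, and asked whether the logarithm can be removed. We answer the realizable case up to an iterated logarithm. First, we introduce ``steady'' rules, which rarely change their minds in a fractional sense, and use them to give every class a consistent learner with CMI $O(d(\log^* n)^2)$. For classes of Littlestone dimension $L$ we then obtain $O(d(\log^* L)^2)$, independently of $n$. We do not reach $O(d)$, and we prove that no majority vote of a bounded number of concepts can.
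\end{abstract}

\maketitle

\section{Introduction}

A class of VC dimension $d$ can be learned from $n$ correctly labeled examples with expected loss of order $d/n$. One would like to explain this by saying that the learner needs to retain only about $d$ bits of its sample. Steinke and Zakynthinou \cite{SZ} gave this a precise meaning through \emph{conditional mutual information}, or CMI: hide each example in a pair, and ask how much the output tells an observer about which member of each pair was used. They proved that every VC class can be learned with CMI $O(d\log n)$, and posed the removal of the logarithm as an open problem \cite{SZopen}.

In the realizable case, Haghifam, Dziugaite, Moran and Roy \cite{HDMR} showed that proper learners admit no bound in terms of $d$ alone. Hanneke and Wang \cite{HW} recently reached $O(d)$ against an observer who sees only the losses on the $2n$ examples. Against an observer who sees the hypothesis, $d\log n$ has remained, as far as we know, the best general bound.

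\medskip

Malliaris and Moran \cite{MM} measure the stability of a learner by how often it changes its mind. They show that a bounded number of mind changes suffices to become exactly correct if and only if the class is Littlestone. They deduce that concepts in such classes have definitions which are both short and frequent. For a general VC class the number of mind changes is therefore unbounded. Our notion of stability resembles theirs, but we count mind changes at one sample size at a time, and allow them to be fractional.

We prove three theorems. Theorem \ref{t:vc} gives every VC class a consistent learner with CMI $O(d(\log^* n)^2)$. Theorem \ref{t:ls} replaces $n$ by the Littlestone dimension $L$. Thus a bound polynomial in $d$ and $\log^* L$, recently shown to fail for the sample complexity of private learning \cite{ST}, does hold for information. Theorem \ref{t:maj} extends the negative result for proper learners to majority votes of any fixed number of concepts.

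The order $d$ is necessary in the worst case, so the upper bounds are optimal up to the square of an iterated logarithm. Whether some learner attains $O(d)$ exactly is not decided here.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Background on VC and Littlestone classes}

Throughout, $\mch\subseteq\{0,1\}^X$ has VC dimension $d$, where $1\le d<\infty$. A \emph{sample} $Z$ is a finite indexed family of examples $(x_i,y_i)\in X\times\{0,1\}$, with repetitions allowed. We write $Z-i$ for the result of deleting index $i$, and $m_Z(h)$ for the number of indices with $h(x_i)\ne y_i$. The \emph{pattern} of $h$ on $Z$ is the tuple $(h(x_i))_i$. The sample is \emph{realizable} if $m_Z(h)=0$ for some $h\in\mch$.

The letter $C$ denotes absolute constants. Let $\log^* y$ be the least $j\ge1$ such that the $j$-fold iterate of $\log_2$ at $y$ is at most $1$. Put
\[ g(y)=\ln(e+y)\qquad(y\ge0), \]
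and let $g_t$ be the $t$-fold iterate of $g$. Then $g\ge1$ and $g^2$ is increasing and concave. Since $g(y)\le\log_2y$ for $y\ge4$, we have $g_t(y)\le4$ whenever $t\ge\log^* y$.

\begin{fact}\label{f:vc}
Let $\mathcal P\subseteq\{0,1\}^m$ have VC dimension at most $d$. Call $\{p,p'\}\subseteq\mathcal P$ an \emph{edge} if $p,p'$ differ in exactly one coordinate.
\begin{enumerate}
\item $|\mathcal P|\le\exp(2d\,g(m/d))$.
\item For every $w:\mathcal P\to[0,\infty)$,
\[ \sum_{\text{edges }\{p,p'\}}\min\{w(p),w(p')\}\le d\sum_{p\in\mathcal P}w(p). \]
\end{enumerate}
\end{fact}

Item (1) follows from the Sauer--Shelah--Perles lemma. For $w\equiv1$, item (2) is the density bound of Haussler, Littlestone and Warmuth \cite{HLW}. For general $w$, apply that bound to each set $\{w>s\}$ and integrate over $s$.

Consider complete binary trees with points of $X$ at the internal nodes. A class \emph{shatters} such a tree if the labels along each branch agree with some member of the class. The \emph{Littlestone dimension} $\Ldim$ is the largest depth of a shattered tree, and it is at least the VC dimension. A class is \emph{Littlestone} if this dimension is finite. When a point splits a Littlestone class into two nonempty parts, one of the parts has smaller dimension. The standard optimal algorithm, or SOA \cite{L}, predicts according to the other part.

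\begin{thmlit}[\cite{MM}]\label{t:pec}
$\mch$ is Littlestone if and only if there are a learning rule and an integer $r$ with the following property. For every realizable distribution, almost surely along an infinite i.i.d.\ sequence of examples, the output changes at most $r$ times and eventually has loss zero. The SOA achieves $r=\Ldim(\mch)$.
\end{thmlit}

\section{Background on conditional mutual information}

A \emph{supersample} $\tilde z$ is an array of examples with $n$ rows and two columns. For $S\in\{0,1\}^n$, let $\tilde z_S$ be the sample which takes entry $S_i$ from row $i$. Following \cite{SZ}, for a randomized algorithm $\mca$ define
\[ \CMI(\mca)=\sup_{\tilde z}\ I(\mca(\tilde z_S);S),\qquad S\text{ uniform in }\{0,1\}^n. \]
Information is measured in nats, and the supremum includes supersamples which are not realizable. Averaging over an i.i.d.\ supersample gives the distribution-dependent version of CMI, which is no larger. For a fixed $\tilde z$, all random variables in this paper will have finite range.

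A learner is \emph{consistent} if it makes no errors on any realizable sample, and \emph{proper} if its output lies in $\mch$.

\begin{thmlit}[\cite{SZ}]\label{t:sz}
\begin{enumerate}
\item[]
\item The expected loss of $\mca$ on $n$ i.i.d.\ examples is at most twice its expected empirical loss plus $3\CMI(\mca)/n$.
\item Every $\mch$ has a proper consistent learner with CMI at most $d\ln n+2$.
\end{enumerate}
\end{thmlit}

Since expected loss of order $d/n$ is unavoidable in the worst case \cite{HLW}, item (1) shows that consistent learners can need CMI of order $d$.

We shall use two standard facts. The first is the Donsker--Varadhan inequality:
\begin{equation}\label{e:dv}
\text{if }\ \Ex_S\,e^{f(y,S)}\le1\text{ for every fixed }y,\quad\text{then }\ \Ex f(Y,S)\le I(Y;S).
\end{equation}
The second is that if $S$ consists of independent blocks $S_j$, then
\begin{equation}\label{e:blocks}
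\sum_jI(Y;S_j)\le I(Y;S)\le\sum_jI(Y;S_j\mid S_{-j}).
\end{equation}

\section{Motivation for our new notion of stability}

Bounded mind changes already control information in one case. Let $\Ldim(\mch)=L$, and repeatedly feed the SOA the first example it misclassifies, in a fixed ordering of all examples. On a realizable sample it changes its mind at most $L$ times, and deleting an example which it was not fed has no effect. This is a stable compression scheme in the sense of \cite{BHMZ}, and so it has CMI $O(L)$ on realizable distributions by \cite{HDMR}.

Three things stand between this observation and a bound for VC classes.
\begin{itemize}
\item By Theorem \ref{t:pec}, the total number of mind changes cannot be bounded in terms of $d$.
\item Short definitions are not enough. All VC classes have compression schemes of near-quadratic size \cite{Cai}. But a scheme of size $k$ guarantees only CMI $O(k\log n)$ \cite{SZ}, and this is tight for some schemes \cite{HDMR}.
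\item Accuracy is not enough either. The \emph{evaluated} CMI bounded in \cite{HW} charges only for the losses on the supersample. The values of the hypothesis elsewhere may still identify examples.
\end{itemize}

\begin{qst}[after \cite{SZopen,HDMR}]\label{q:main}
Does every VC class have a consistent, possibly improper, learner with CMI $O(d)$? Can the factor $\log n$ be avoided at all?
\end{qst}

\section{A new notion of stability: steady rules}

In this section we give the definition, state the three theorems, and prove two general lemmas. For finitely supported distributions, write
\[ \Delta(P,Q)=\sum_y\bigl(\sqrt{P(y)}-\sqrt{Q(y)}\bigr)^2. \]

\begin{defn}
A \emph{rule} assigns to every sample $Z$ a finitely supported distribution $P_Z$. It is \emph{$K$-steady} if for every $Z$,
\[ \sum_i\Delta(P_Z,P_{Z-i})\le K. \]
\end{defn}

For a deterministic rule, the sum is twice the number of examples whose deletion changes the output. If the rule ignores the order of its input, the $n$-th i.i.d.\ example therefore causes a mind change with probability at most $K/(2n)$. A randomized rule may also change its mind fractionally. Multiplying all probabilities by factors within $1\pm\eta$ costs only $O(\eta^2)$.

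\subsection{Prior work: leave-one-out stability}
Feldman and Steinke \cite{FS} introduced an average leave-one-out stability based on KL divergence. They showed that it composes adaptively and bounds mutual information. Steadiness is a Hellinger variant, which we need because deleting an example will change the support of our distributions. Lemma \ref{l:comp} is the corresponding composition statement. It is close in spirit to Jayram's chain rule for Hellinger distance \cite{J}.

\subsection{The theorems}

\begin{theorem}[VC classes]\label{t:vc}
For every $n$, the class $\mch$ has a consistent learner with
\[ \CMI\le Cd\,\bigl(\log^*(n/d)\bigr)^2. \]
Moreover, for every $t\ge1$ there is a learner with $\CMI\le Ct^2d$ which makes at most $Ct^2d\,g_t(n/d)^2$ errors in expectation on each realizable sample of size $n$.
\end{theorem}

\begin{theorem}[Littlestone classes]\label{t:ls}
If $\Ldim(\mch)=L<\infty$, then for every $n$ the class $\mch$ has a consistent learner with $\CMI\le Cd\,(\log^* L)^2$.
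\end{theorem}

\begin{theorem}[Bounded majorities]\label{t:maj}
For every odd $k$ and every $J\ge1$, there are an integer $n$ and a finite class $\mch$ of VC dimension at most $C\ln(k+1)$ with the following property. If $\mca$ always outputs the majority vote of $k$ members of $\mch$, then for some realizable supersample $\tilde z$ with $n$ rows,
\[ I(\mca(\tilde z_S);S)+\Ex\,m_{\tilde z_S}(\mca(\tilde z_S))\ge J/3. \]
\end{theorem}

\subsection{Two lemmas}
CMI does not in general compose adaptively \cite{SZ}. For steady rules it does.

\begin{lemma}\label{l:comp}
Let $Y_1,\dots,Y_T$ be drawn in turn using one sample. Suppose that for each $\tau$ and each value of $Y_1,\dots,Y_{\tau-1}$, the rule which draws $Y_\tau$ is $K$-steady. Then the algorithm which outputs $Y=(Y_1,\dots,Y_T)$ has CMI at most $16TK$.
\end{lemma}

\begin{proof}
Fix $\tilde z$ and a row $i$. The posterior $q_\tau=\Pr[S_i=1\mid S_{-i},Y_1,\dots,Y_\tau]$ is a martingale with $q_0=\frac12$. Bounding KL divergence by $\chi^2$ divergence gives
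\[ I(Y;S_i\mid S_{-i})\le4\,\Ex(q_T-\tfrac12)^2=4\sum_\tau\Ex(q_\tau-q_{\tau-1})^2. \]
Condition on $S_{-i}$ and $Y_1,\dots,Y_{\tau-1}$, and put $q=q_{\tau-1}$. Let $P_0,P_1$ be the laws of $Y_\tau$ for the two values of $S_i$. Let $Q$ be the law which the same rule gives on $\tilde z_S-i$; it does not depend on $S_i$. By Bayes' formula and the inequality $qP_1+(1-q)P_0\ge q(1-q)(P_0+P_1)$, the conditional expectation of $(q_\tau-q)^2$ is
\begin{align*}
q^2(1-q)^2\sum_y\frac{(P_1(y)-P_0(y))^2}{qP_1(y)+(1-q)P_0(y)}
&\le q(1-q)\sum_y\frac{(P_1(y)-P_0(y))^2}{P_1(y)+P_0(y)}\\
&\le2q(1-q)\,\Delta(P_0,P_1)\\
&\le4\bigl(q\,\Delta(P_1,Q)+(1-q)\,\Delta(P_0,Q)\bigr).
\end{align*}
The last line is four times the conditional expectation of $\Delta(P_{S_i},Q)$, which is the $i$-th term in the definition of steadiness. Take expectations, sum over $i$ and $\tau$, and apply \eqref{e:blocks}.
\end{proof}

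A few remaining errors can simply be memorized.

\begin{lemma}\label{l:patch}
Suppose a learner has CMI at most $K$, and makes at most $K$ errors in expectation on each realizable sample of size $n$. Then there is a consistent learner with CMI at most $7K+3$.
\end{lemma}

\begin{proof}
Let $F$ be the output. If the sample is realizable, correct $F$ at the sample points it misclassifies. Otherwise leave $F$ alone.

Fix $\tilde z$, and let $R$ indicate whether $\tilde z_S$ is realizable, so that $I(F,R;S)\le K+\ln2$. If $R=1$, let $\Omega$ be the set of entries of $\tilde z$ which $F$ misclassifies; if $R=0$, let $\Omega=\emptyset$. Let $D$ be the set of entries in $\Omega$ selected by $S$. Then $\Ex|D|\le K$, and the new output is a function of $(F,R,D)$.

For a fixed set of entries $\Omega$, a calculation row by row gives $\Ex_S\,e^{-|D|}\le e^{-|\Omega|/4}$. So \eqref{e:dv} yields $\Ex|\Omega|\le4(2K+\ln2)$. Given $(F,R)$, the set $D$ has at most $2^{|\Omega|}$ possible values. Hence
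\[ I(F,R,D;S)\le K+\ln2+4\ln2\,(2K+\ln2)\le7K+3.\qedhere \]
\end{proof}

\section{VC classes have frequent definitions}\label{s:vc}

We shall name a pattern by the first concept which has it, as in \cite{SZ}. The name of one particular pattern may change upon deleting any of a great many examples. Fact \ref{f:vc}(2) says, however, that the name of a \emph{typical} pattern is affected by only $O(d)$ deletions. In this sense typical patterns have frequent definitions. So we draw a pattern at random, with a gentle penalty for errors, in the manner of the exponential mechanism \cite{MT}.

\subsection{Weightings}
The penalty and the corresponding amplitude are
\[ \vp(m)=\sqrt{d(m+d)}-d,\qquad a(m)=e^{-\vp(m)/2}. \]
For an integer $m\ge1$, the increment $\eta=\vp(m)-\vp(m-1)$ is at most $\frac12\sqrt{d/(m-1+d)}$. Thus $\eta\le\frac12$ and $m\eta^2\le d$. Since $e^{\eta/2}-1\le\eta$, we get
\begin{equation}\label{e:a}
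a(m-1)^2\le2a(m)^2,\qquad m\bigl(a(m-1)-a(m)\bigr)^2\le d\,a(m)^2.
\end{equation}
All norms below are Euclidean. For nonzero vectors, the triangle inequality gives
\begin{equation}\label{e:norm}
\Bigl\|\frac u{\|u\|}-\frac{u'}{\|u'\|}\Bigr\|\le\frac{2\|u-u'\|}{\|u\|}.
\end{equation}

\begin{fact}\label{f:tail}
Let $\gamma\ge1$. Let $P$ be a distribution on at most $e^{2d\gamma}$ elements with $P(b)\le2e^{-f(b)}$, where $f\ge0$. Then $\Ex f^2\le17d^2\gamma^2$. If $f(b)=\vp(m(b))$, then $\Ex\,m\le25d\gamma^2$.
\end{fact}

\begin{proof}
For $s\ge0$ we have $\Pr[f>2d\gamma+\ln2+s]\le e^{-s}$. Hence $\Ex f\le4d\gamma$ and $\Ex f^2\le(4d\gamma)^2+1$. Finally, $m=\vp(m)^2/d+2\vp(m)$.
\end{proof}

We need to be accurate on two samples at once: a large sample $V$, and a small sample $W$ of earlier mistakes. The next definition lists what is required of the treatment of $V$.

\begin{defn}\label{d:weight}
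Let $\mcg\supseteq\mch$ have VC dimension $d$. A \emph{cell} is a nonempty subclass of $\mcg$ obtained by prescribing the values at finitely many points. A \emph{weighting} assigns to each cell $b$ and sample $V$ a nonnegative vector $\psi_b(V)$, supported on finitely many members of $b$ and with $0<\|\psi_b(V)\|\le1$, so that the following hold.
\begin{enumerate}
\item[(a)] $\sum_{i\in V}\|\psi_b(V)-\psi_b(V-i)\|^2\le20d\,\|\psi_b(V)\|^2$.
\item[(b)] If a cell $c$ is the disjoint union of cells $b,b'$, then
\[ \|\psi_c(V)-\psi_b(V)-\psi_{b'}(V)\|^2\le20\min\{\|\psi_b(V)\|^2,\|\psi_{b'}(V)\|^2\}. \]
\item[(c)] If some member of $b$ makes no error on $V$, then $\|\psi_b(V)\|^2\ge\frac12$.
\end{enumerate}
\end{defn}

The patterns on a sample $W$ partition $\mcg$ into \emph{$W$-cells}, and $m_W$ is constant on each of them. Given a weighting and samples $W,V$ with disjoint index sets, put
\[ \Psi(W,V)=\sum_{W\text{-cells }b}a(m_W(b))\,\psi_b(V). \]
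Let $P_{W,V}$ be the distribution on $\mcg$ proportional to the squares of the entries of $\Psi(W,V)$.

\begin{lemma}\label{l:lift}
For all $W$ and $V$,
\[ \sum_{i\in W}\Delta(P_{W,V},P_{W-i,V})+\sum_{i\in V}\Delta(P_{W,V},P_{W,V-i})\le408d. \]
If $W\cup V$ is realizable, then $\|\Psi(W,V)\|^2\ge\frac12$, and $h\sim P_{W,V}$ satisfies
\begin{equation}\label{e:errW}
\Ex\,m_W(h)\le25d\,g(|W|/d)^2.
\end{equation}
\end{lemma}

\begin{proof}
Write $\Psi=\Psi(W,V)$, $\psi_b=\psi_b(V)$ and $w(b)=a(m_W(b))^2\|\psi_b\|^2$. The cells are disjoint, so $\|\Psi\|^2=\sum_bw(b)$. By (a),
\[ \sum_{i\in V}\|\Psi-\Psi(W,V-i)\|^2\le20d\|\Psi\|^2. \]

We delete an index $i\in W$ in two steps. First forgive the errors at $i$, keeping the $W$-cells: let $\Psi^i=\sum_ba(m_{W-i}(b))\psi_b$. The coefficient of $\psi_b$ changes for exactly $m_W(b)$ indices $i$. So \eqref{e:a} gives $\sum_{i\in W}\|\Psi-\Psi^i\|^2\le d\|\Psi\|^2$.

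Next merge the cells. A $(W-i)$-cell $c$ either is a $W$-cell, or is the union of two $W$-cells $b,b'$ whose patterns differ only at $i$. In the first case $\Psi^i$ and $\Psi(W-i,V)$ agree on $c$. In the second, by (b) and \eqref{e:a}, their squared distance on $c$ is
\[ a(m_{W-i}(c))^2\,\|\psi_c-\psi_b-\psi_{b'}\|^2\le40\min\{w(b),w(b')\}. \]
As $i$ and $c$ vary, each edge among the patterns on $W$ occurs once. By Fact \ref{f:vc}(2),
\[ \sum_{i\in W}\|\Psi^i-\Psi(W-i,V)\|^2\le40d\|\Psi\|^2. \]
Over all deletions, the squared changes in $\Psi$ therefore total at most
\[ (20+2\cdot1+2\cdot40)\,d\,\|\Psi\|^2=102d\|\Psi\|^2. \]
Normalizing costs a factor of $4$, by \eqref{e:norm}. This proves the first claim.

If $W\cup V$ is realizable, the cell of a concept with no errors has $w(b)\ge\frac12$ by (c). So $\|\Psi\|^2\ge\frac12$, and each cell $b$ has probability at most $2e^{-\vp(m_W(b))}$. Now \eqref{e:errW} follows from Facts \ref{f:vc}(1) and \ref{f:tail}.
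\end{proof}

\subsection{The counting weighting}
Take $\mcg=\mch$ and fix a well-ordering of it. Call $h\in b$ a \emph{$V$-representative} of the cell $b$ if it is the first member of $b$ with its pattern on $V$. Let $u_b(V)$ have entry $a(m_V(h))$ at each $V$-representative $h$, and entry zero elsewhere. Put
\[ \psi_b(V)=\frac{u_b(V)}{\sqrt{1+\|u_b(V)\|^2}}. \]
The denominator is the essential point. A $W$-cell receives bounded weight however many patterns on $V$ it contains. This is why \eqref{e:errW} does not involve $|V|$.

\begin{lemma}\label{l:count}
This is a weighting. If $W\cup V$ is realizable, then $h\sim P_{W,V}$ satisfies
\begin{equation}\label{e:errV}
\Ex\,m_V(h)\le25d\,g\bigl((|W|+|V|)/d\bigr)^2.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $\psi,\psi'$ are obtained from $u,u'$ by this normalization. Applying \eqref{e:norm} to $(1,u)$ and $(1,u')$ gives
\begin{equation}\label{e:lip}
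\|\psi-\psi'\|^2\le\frac{4\|u-u'\|^2}{1+\|u\|^2}.
\end{equation}

(a) Write $u=u_b(V)$. Every $(V-i)$-representative is a $V$-representative. So deleting $i$ changes $u$ in two ways.

The surviving representatives which err at $i$ have their entries increased. By \eqref{e:a}, the squared changes of this kind, summed over $i$, are at most $d\|u\|^2$.

Also, for each two patterns which differ only at $i$, the later of their representatives is lost. Their error counts differ by one. So by \eqref{e:a} the lost squared entry is at most twice the smaller of the two squared entries. By Fact \ref{f:vc}(2), these losses total at most $2d\|u\|^2$. Now \eqref{e:lip} gives (a), with $12$ in place of $20$.

(b) Assume $\|u_{b'}\|\le\|u_b\|$, so that $\|\psi_{b'}\|\le\|\psi_b\|$. To pass from $u_b$ to $u_c$ we add some representatives of $b'$. Each of them displaces at most one representative of $b$, which has the same pattern on $V$ and hence the same entry. So $\|u_c-u_b\|^2\le2\|u_{b'}\|^2$, and \eqref{e:lip} gives
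\[ \|\psi_c-\psi_b\|^2\le\frac{8\|u_{b'}\|^2}{1+\|u_b\|^2}\le8\|\psi_{b'}\|^2. \]
As $(\sqrt8+1)^2<20$, item (b) follows.

(c) In this case some entry of $u_b$ equals $1$.

Finally, suppose $W\cup V$ is realizable. Then $P_{W,V}(h)\le2e^{-\vp(m_V(h))}$, and the support contains one concept for each pattern on $W\cup V$. Apply Facts \ref{f:vc}(1) and \ref{f:tail}.
\end{proof}

\subsection{The learner}
Fix $t\ge1$. As in boosting by filtering \cite{Sch}, each new concept concentrates on the mistakes of the earlier ones.

A \emph{phase} on a sample $U$ draws $h_1,\dots,h_t$ as follows. Draw $h_1\sim P_{\emptyset,U}$. For $j\ge1$, let $W_j$ consist of the examples of $U$ misclassified by all of $h_1,\dots,h_j$. For $j<t$, draw
\[ h_{j+1}\sim P_{W_j,\;U\setminus W_j}. \]
The phase \emph{decides} a point $x\in X$ if $h_1(x)=\dots=h_t(x)$. Let $U^+$ consist of the examples of $U$ at undecided points. Two observations are immediate.
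\begin{itemize}
\item The examples of $U$ which are decided incorrectly are exactly those in $W_t$.
\item Every example in $U^+$ is misclassified by some $h_j$.
\end{itemize}

The \emph{cascade} on $U$ runs $t$ phases with the counting weighting, on the samples $U_1=U$ and $U_{s+1}=U_s^+$. Its hypothesis labels $x$ according to the first phase which decides $x$, and by $0$ if there is none.

\begin{fact}\label{f:rec}
Let $B\ge1$. If $0\le y_0\le N$ and $0\le y_{j+1}\le B\,g(y_j)^2$ for all $j$, then $y_j\le100B^2g_j(N)^2$ for all $j\ge1$.
\end{fact}

\begin{proof}
The case $j=1$ is clear. Given the bound for $j$, we have $e+y_j\le100B^2(e+g_j(N))^2$. Therefore
\[ g(y_j)\le(\ln100+2\ln B+2)\,g_{j+1}(N)\le10\sqrt B\,g_{j+1}(N).\qedhere \]
\end{proof}

\begin{lemma}\label{l:cascade}
Let $U$ be a random realizable sample with $\Ex|U|\le dN$. Then the cascade on $U$ makes at most $Ct^2d\,g_t(N)^2$ errors on $U$ in expectation.
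\end{lemma}

\begin{proof}
Consider phase $s$. Put $w_0=\Ex|U_s|/d\le N$, and $w_j=\Ex|W_j|/d$ for $j\ge1$. By Jensen's inequality we have $w_{j+1}\le25g(w_j)^2$, using \eqref{e:errV} for $j=0$ and \eqref{e:errW} for $j\ge1$. By Fact \ref{f:rec}, the phase decides at most $Cd\,g_t(N)^2$ of its examples incorrectly in expectation.

By \eqref{e:errW}, \eqref{e:errV} and Jensen's inequality, each $h_j$ makes at most $50d\,g(w_0)^2$ errors on $U_s$ in expectation. Hence
\[ \Ex|U_{s+1}|/d\le50t\,g\bigl(\Ex|U_s|/d\bigr)^2. \]
Fact \ref{f:rec} now gives $\Ex|U_{t+1}|\le Ct^2d\,g_t(N)^2$. Every error of the cascade is either an incorrect decision of one of the $t$ phases or a member of $U_{t+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:vc}]
Run the cascade on the input sample. It makes $t^2$ draws, each from some $P_{W,V}$. Once the earlier draws are fixed, whether an example belongs to $W$, to $V$, or to neither depends only on that example. So deleting an example has no effect on $(W,V)$ beyond deleting it there. By Lemma \ref{l:lift}, each draw is $408d$-steady, whether or not the sample is realizable.

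By Lemma \ref{l:comp}, the list of all the draws has CMI at most $Ct^2d$. The same holds for the hypothesis, which is a function of the list. Together with Lemma \ref{l:cascade} for $N=n/d$, this proves the second statement. For the first, take $t=\log^*(n/d)$, so that $g_t(n/d)\le4$, and apply Lemma \ref{l:patch}.
\end{proof}

\section{Littlestone classes have frequent approximations}\label{s:ls}

Now let $\Ldim(\mch)=L<\infty$. The sample size entered the last section through the number of patterns which are nearly correct. In a Littlestone class, a large family of nearly correct hypotheses can be replaced by a single majority opinion. Like a mind change of the SOA, such a replacement lowers a Littlestone dimension, so it can happen at most $L$ times.

The majorities come from the good sets of Malliaris and Shelah \cite{MS}. Adjoining them to the class is in the spirit of the saturation of \cite{MMM}, and of the irreducible classes of \cite{GGKM}. We include the short arguments.

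\subsection{Ranks}
Put $\ell=L+1$ and $\mcg_0=\mch$. Let $\mcg_{j+1}$ consist of all $f\in\{0,1\}^X$ such that, on every set of at most $\ell$ points, at least two distinct members of $\mcg_j$ agree with $f$. Let $\mcg=\bigcup_j\mcg_j$.

Every pattern of $\mcg$ on at most $\ell$ points is a pattern of $\mch$. As $d+1\le\ell$, the class $\mcg$ has VC dimension $d$.

If $\mcg_{j+1}$ shatters a tree of depth at most $L$, then each branch agrees with two distinct members of $\mcg_j$. Appending a point where these differ gives a deeper tree shattered by $\mcg_j$. By induction, $\Ldim(\mcg_j)\le L-j$ whenever $\mcg_j$ is nonempty. So each $h\in\mcg$ has a \emph{rank}
\[ r(h)=\max\{j:h\in\mcg_j\}\le L. \]
Put $M=2(2\ell)^L$, $K=\ell M$ and $\Lambda=6K$. For a sample $V$ and a cell $b$ of $\mcg$, define
\[ s_V(h)=\frac{\sqrt{2^{-r(h)}m_V(h)}}{\Lambda}-r(h),\qquad s_V(b)=\min_{h\in b}s_V(h). \]
The minimum exists because $s_V$ takes finitely many values.

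\begin{lemma}\label{l:few}
At most $K$ members $h$ of a cell $b$ satisfy $s_V(h)<s_V(b)+1$.
\end{lemma}

\begin{proof}
Otherwise there is a family $\mcf$ of $M$ such members with a common rank $j$.

Call a finite family \emph{good} if at every $x\in X$, one of the two values is taken by less than a $1/(2\ell)$ fraction of the family. If a family is not good, some point splits it into two parts, each at least this fraction. Pass to a part of smaller Littlestone dimension. Starting from $\mcf\subseteq\mcg_j$, after at most $L$ steps we reach a good family $\mcf_0\subseteq\mcf$ with $|\mcf_0|\ge M/(2\ell)^L=2$.

Let $f$ be the pointwise majority of $\mcf_0$. On any $\ell$ points, more than half of the members of $\mcf_0$ agree with $f$ throughout, hence at least two do. So $f\in\mcg_{j+1}$. Also $f\in b$, since $f$ takes any value on which $\mcf_0$ is unanimous.

Each error of $f$ on $V$ is shared by more than half of $\mcf_0$, so $m_V(f)\le2\max_{h\in\mcf_0}m_V(h)$. Since $r(f)\ge j+1$, we obtain
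\[ s_V(f)\le\max_{h\in\mcf_0}s_V(h)-1<s_V(b), \]
a contradiction.
\end{proof}

\subsection{The rank weighting}
Write $y_+=\max\{y,0\}$. Let $v_b$ be the vector supported in $b$ with entries $v_b(h)=(\frac12-s_V(h)+s_V(b))_+$, and put
\[ \gamma_b=\exp(-s_V(b)_+),\qquad\psi_b(V)=\gamma_b\,\frac{v_b}{\|v_b\|}. \]
By Lemma \ref{l:few}, $v_b$ has at most $K$ nonzero entries. Also $\|v_b\|\ge\frac12$ and $\|\psi_b(V)\|=\gamma_b$.

\begin{lemma}\label{l:rank}
This is a weighting. If $W\cup V$ is realizable, then $h\sim P_{W,V}$ satisfies
\[ \Ex\,m_V(h)\le B\,g(|W|/d)^2,\qquad\text{where }B=18\cdot2^L\Lambda^2L^2. \]
\end{lemma}

\begin{proof}
(a) Let $\delta_i(h)=s_V(h)-s_{V-i}(h)$. Then $0\le\delta_i(h)\le1/\Lambda\le\frac12$. Since $m(\sqrt m-\sqrt{m-1})^2\le1$, we have $\sum_i\delta_i(h)^2\le1/\Lambda^2$.

Let $\mathcal N=\{h\in b:s_V(h)<s_V(b)+1\}$ and $\delta_i=\max_{h\in\mathcal N}\delta_i(h)$. By Lemma \ref{l:few}, $\sum_i\delta_i^2\le K/\Lambda^2$.

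Any $h\in b\setminus\mathcal N$ has $s_{V-i}(h)\ge s_V(b)+\frac12$. So after deleting $i$ it still has entry zero and is not a minimizer. It follows that the deletion lowers $s_V(b)$ by at most $\delta_i$. It therefore changes $\gamma_b$ by at most $2\delta_i\gamma_b$, and changes $v_b$ by at most $\sqrt K\delta_i$ in norm. By \eqref{e:norm},
\[ \|\psi_b(V)-\psi_b(V-i)\|\le(2+4\sqrt K)\,\delta_i\gamma_b\le6\sqrt K\,\delta_i\gamma_b. \]
The squares sum to at most $36K^2\gamma_b^2/\Lambda^2=\gamma_b^2$.

(b) Assume $s_V(b)\le s_V(b')$, so that $\gamma_c=\gamma_b\ge\gamma_{b'}$. If $s_V(b')\ge s_V(b)+\frac12$, then $\psi_c=\psi_b$, and the left side of (b) is $\gamma_{b'}^2$. Otherwise $\gamma_b\le e^{1/2}\gamma_{b'}$, and the left side is at most $(2e^{1/2}+1)^2\gamma_{b'}^2\le20\gamma_{b'}^2$.

(c) In this case $s_V(b)\le0$, so $\gamma_b=1$.

Finally, suppose $W\cup V$ is realizable, and let $b$ be the $W$-cell of the output $h$. By Lemma \ref{l:lift}, each cell has probability at most $2\exp(-2s_V(b)_+)$. Facts \ref{f:vc}(1) and \ref{f:tail}, with $d\le L$, give
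\[ \Ex\,(s_V(b)_+)^2\le5L^2g(|W|/d)^2. \]
As $s_V(h)<s_V(b)+\frac12$, we have $m_V(h)\le2^L\Lambda^2(s_V(b)_++L+1)^2$. Taking expectations gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ls}]
Let $t\ge2$. On the input $Z$, run one preliminary phase with the rank weighting. Then run the cascade of \S\ref{s:vc} on $Z^+$. The hypothesis follows the preliminary phase wherever that phase decides, and follows the cascade elsewhere. There are $t(t+1)$ draws, each $408d$-steady given the earlier ones. By Lemma \ref{l:comp}, the CMI is at most $Ct^2d$.

Suppose $Z$ is realizable. In the preliminary phase, Lemma \ref{l:rank} with $W=\emptyset$ gives $\Ex|W_1|\le B$. By \eqref{e:errW}, Jensen's inequality and Fact \ref{f:rec}, we get $\Ex|W_t|\le Cd\,g_{t-1}(B)^2$.

Since $W_j\subseteq W_1$, each $h_j$ makes at most $B+B\,g(B)^2\le2B^3$ errors on $Z$ in expectation. So $\Ex|Z^+|\le dN$ with $N=2tB^3$. By Lemma \ref{l:cascade}, the expected number of errors of the final hypothesis is at most
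\[ Cd\,g_{t-1}(B)^2+Ct^2d\,g_t(N)^2. \]
Now $B=2^{O(L\ln(L+1))}$, so we may choose $t\le C\log^* L$ with $t-1\ge\log^* N$. The displayed quantity is then at most $Ct^2d$. Apply Lemma \ref{l:patch}.
\end{proof}

\begin{disc}
The slogan of \cite{MM} is that Littlestone classes can be learned by depending on the distribution rather than on the data. The rank weighting does this for the bulk of the sample: its sensitivity to all of $V$ together is bounded by an absolute constant. What it leaves is a residue whose expected size is bounded in terms of $L$. There the learner does depend on the data, and the VC dimension sets the price.
\end{disc}

\section{Bounded majorities have unbounded information}

Our learners combine a slowly growing number of hypotheses in a list of unanimous votes. Optimal loss, and even optimal evaluated CMI \cite{HW}, can be had from a majority of constantly many base learners. We now show that a majority of constantly many concepts cannot answer Question \ref{q:main}.

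The idea is to force the vote to solve $J$ threshold problems while keeping the VC dimension small. For each of them we use a Ramsey argument modeled on \cite{ALMM}, in the following known form; compare \cite{JSC}.

\begin{fact}\label{f:spread}
For all $R$ and $\eta>0$, there are an integer $P$ and a random sequence $q_1<\dots<q_R$ in $[P]$ such that any two subsequences of equal length have laws within $\eta$ in total variation.
\end{fact}

\begin{proof}
For each ordered pair $I,I'\subseteq[R]$ of equal size, let an opponent choose a function $T_{I,I'}$ from the $|I|$-subsets of $[P]$ to $[0,1]$. If we choose $q$, the opponent gains $\sum_{I,I'}(T_{I,I'}(q_I)-T_{I,I'}(q_{I'}))$.

For $P$ large in terms of $R$ and $\eta$, Ramsey's theorem answers any such choice with an $R$-set on which every function varies by at most $\eta/4^R$. By the minimax theorem, a single law for $q$ holds the expected gain to at most $\eta$ against all choices. The best expected gain is the sum of the total variation distances.
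\end{proof}

\begin{proof}[Proof of Theorem \ref{t:maj}]
\emph{The class.} We define integers $P_1,\dots,P_J$ recursively. Let $\mathcal E_j$ be the family of subsets of $[P_1]\times\dots\times[P_{j-1}]$ of size at most $k$. Put $M_j=2|\mathcal E_j|$ and $T_j=100(M_j+1)$. Let $P_j$ be given by Fact \ref{f:spread} for $R=M_j+2T_j$ and $\eta=1/T_j$.

The points of \emph{level} $j$ are the tuples $(j,A,p,\diamond)$ with $A\in\mathcal E_j$, $p\in[P_j]$ and $\diamond\in\{<,>\}$. For $\theta\in\prod_j[P_j]$, define
\[ h_\theta(j,A,p,\diamond)=1\iff(\theta_1,\dots,\theta_{j-1})\in A\ \text{ and }\ \theta_j\diamond p. \]
Suppose $s$ points are shattered, and pick one of the highest level $j$. The concepts with value $1$ there have at most $k$ different prefixes $(\theta_1,\dots,\theta_{j-1})$. For each prefix, varying $\theta_j$ yields at most $s+1$ patterns on the $s$ points. So $2^{s-1}\le k(s+1)$, and $s\le C\ln(k+1)$.

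\emph{The supersample.} For each level $j$ independently, draw $q$ as in Fact \ref{f:spread}. Write $M=M_j$ and $T=T_j$. The level contributes $M$ rows, one for each pair $(A,\diamond)$, listed with all the symbols $<$ first.

Row $i$ has entries numbered $e=2i-1$ and $e=2i$. Entry $e$ is the point $(j,A,q_{3e-1},\diamond)$ with label $0$. We call $q_{3e-1}$ its \emph{position} and $(q_{3e-2},q_{3e}]$ its \emph{window}. Taking $\theta_j=q_{3M}$ at each level shows that the supersample is realizable. Let $S^j$ be the selection bits at level $j$, and let $F$ be the output of $\mca$.

\emph{One level.} Let $\mu$ be the median of the $j$-th coordinates of the $k$ voters. It is a function of $F$, being the least $p$ such that $F(j,A,p,>)=0$ for all $A$.

Some $A\in\mathcal E_j$ contains the prefixes of all the voters. If $\mu$ lies to the left of all selected positions, then $F$ errs on the selected entry of row $(A,<)$. If it lies to the right of them all, then $F$ errs on that of row $(A,>)$. So on the event $G$ that $F$ makes no error on the sample at level $j$, the median lies between the extreme selected positions.

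Fix $S^j$. Removing the indices $3e-1$ of the selected entries from $[6M]$ leaves $M+1$ runs of consecutive indices. Call $\mu$ \emph{stray} if $\mu\in(q_\alpha,q_\beta]$, where $\alpha,\beta$ are the first and last index of some run.

We claim that each run has probability at most $2/T$ of containing $\mu$ in this sense. At level $j$ the learner's input is determined by the $M$ selected positions. So the probability in question is the expectation of a $[0,1]$-valued function of the increasing $(M+2)$-tuple formed by these positions and $q_\alpha,q_\beta$. (If $\alpha=\beta$ there is nothing to prove.)

In $[M+2T]$, choose $M$ indices leaving $T$ successive pairs of indices in the corresponding gap. Feed the learner the positions with these $M$ indices. The $T$ pairs bound disjoint intervals, so one of the intervals contains $\mu$ with probability at most $1/T$. By Fact \ref{f:spread}, the original probability is larger by at most $1/T$. This proves the claim. Hence $\mu$ is stray with probability at most $2(M+1)/T=0.02$.

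If $G$ holds and $\mu$ is not stray, then $\mu$ lies in the window of a selected entry. If $\mu$ lies in the window of an unselected entry, then it is stray. Condition on the sequences $q$ at all levels, and apply \eqref{e:dv} to the function equal to $\ln\frac32$ when $\mu$ is in a selected window, to $\ln\frac12$ when it is in an unselected window, and to $0$ otherwise. Averaging over the sequences gives
\[ I(F;S^j\mid q)\ge\Pr[G]\ln\tfrac32-0.02\ln3. \]
The expected number of errors at level $j$ is at least $1-\Pr[G]$. So information and errors together amount to at least $\ln\frac32-0.02\ln3>\frac13$.

\emph{All levels.} Sum over $j$, using the first inequality in \eqref{e:blocks}. The total is at least $J/3$ on average over the sequences $q$, and hence for some choice of them.
\end{proof}

\section{Some notes for future work}

We end with the questions which these proofs leave open.

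(1) Can the factor $(\log^* n)^2$ in Theorem \ref{t:vc} be removed? Even a bound depending only on $d$ would be new. Theorem \ref{t:maj} does not rule this out, since its hard samples are fitted by the constant function $0$, which a general learner is free to output.

(2) In the cascade, one factor of $\log^* n$ is spent shrinking the common mistakes and the other shrinking the undecided region. Can the two be done together?

(3) Steadiness is measured in Hellinger distance. Total variation would correspond, through a coupling, to literal mind changes. How steady can a consistent learner be in that stronger sense?

(4) Our rules enumerate all patterns on the sample. For which classes can they be implemented efficiently?

\end{document}
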